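\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\So}{\mathring{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gen}[1]{\langle #1\rangle}

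\title{Closed projective manifolds with Poincar\'e holonomy\\ and asymptotic symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{Keywords: projective compactification, holonomy reductions, Hopf manifolds, Riemannian flows}}

\begin{abstract}
Borthwick and Herfray obtain projectively compact Ricci-flat spacetimes, with their extended boundaries, from closed projective manifolds carrying a parallel tractor metric and a parallel null tractor. They assume that a certain orbit space is a manifold. We classify these closed manifolds without that assumption: they are the projective sphere and an explicit family of Hopf manifolds. In particular they are all flat, and this fails in every higher signature. Since curved spacetimes are therefore not reached in this way, we also identify asymptotic symmetries with automorphisms of an extended boundary for an arbitrary projectively compact Ricci-flat metric, null infinity included.
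\end{abstract}

\tableofcontents

\section{Introduction}

A holonomy reduction of a Cartan geometry divides the underlying manifold into curved orbits \cite{CGH}, and the smaller orbits often serve as a boundary at infinity for the open ones. In projective geometry this mechanism produces the projectively compact Einstein metrics of \v{C}ap--Gover \cite{CG}. In the Ricci-flat case their boundary is closely related to spatial infinity in the sense of Ashtekar--Romano \cite{AR}.

To account for the Spi group in this setting, Borthwick and Herfray \cite{BH24} studied the curved analogue of a homogeneous model from \cite{FHPS}. They start from a closed projective manifold $\Mt$ of dimension $n+1$ with a parallel tractor metric of signature $(2,n)$ and a parallel null tractor, so that the holonomy lies in the Poincar\'e group. The null tractor defines a flow. \emph{Assuming} that, once the fixed points are removed, the orbit space $\Q$ is a manifold, they show that $\Q$ is a projective compactification of a Ricci-flat spacetime. They then identify the asymptotic symmetries of $\Q$ with the automorphisms of a line bundle over timelike and spatial infinity.

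These line bundles were later studied intrinsically in \cite{BH25,BCH}, away from null infinity. The ambient construction is used again, with the same assumption, in \cite{BH26}, and a local conformal counterpart appears in \cite{BGM}. To our knowledge it has not been determined when the assumption holds, nor which closed manifolds $\Mt$ exist.

In this article we answer both questions. We prove (Theorem~\ref{thm:main}) that the following list is complete:
\[
\begin{array}{c|c|c}
\Mt & \text{compact orbits} & \text{induced spacetime}\\ \hline
\text{projective sphere} & \text{two points} & \text{Minkowski space}\\
\text{Hopf manifold } \Mt_g & \text{two circles} & \text{half of Minkowski space modulo } g .
\end{array}
\]
Here $g$ is any Poincar\'e transformation whose linear part has an eigenvalue greater than $1$. The assumption of \cite{BH24} holds in the first case and fails in the second. In both cases the complement of the two compact orbits is a line bundle over a projective compactification. The signature is essential: non-flat examples exist exactly when the spacetime has at least two timelike and two spacelike directions (Theorem~\ref{thm:sign}). Finally, we extend the symmetry theorem of \cite{BH24} to the whole boundary of any projectively compact Ricci-flat metric (Theorem~\ref{thm:sym}).

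Some special cases are close to known results. Flatness near a fixed point of the flow is an instance of the theorem of Nagano--Ochiai \cite{NO}, see also \cite{CM}, and we use their idea of contracting the curvature. The Gallot--Tanno theorem of Matveev--Mounoud \cite{MM} treats parallel tensors on cones over closed pseudo-Riemannian manifolds. It does not apply here, because the metric defined by the tractor metric degenerates along a hypersurface. Our conclusion resembles Fried's classification of closed similarity manifolds \cite{Fri}, with the difference that flatness is not assumed. The main difficulty is to find an attracting periodic orbit when the flow has no fixed point. We do this by showing that a topological obstruction traps a geodesic inside timelike infinity.

The plan is as follows. Section~\ref{sec:2} fixes notation and describes the models. Section~\ref{sec:3} states the classification and derives the part that holds in all signatures. Section~\ref{sec:4} studies the flow along timelike infinity, and Section~\ref{sec:5} completes the classification. Section~\ref{sec:6} is devoted to asymptotic symmetries.

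\section{Projective tractors and the models}\label{sec:2}

All data are smooth. Signature $(p,q)$ means $p$ minus signs and $q$ plus signs.

\subsection{Tractor calculus in a fixed scale}

Let $\Mt$ be a closed connected projective manifold of dimension $n+1\geq3$, with standard tractor bundle $\T$ and canonical tractor $X$ \cite{BEG}. We trivialise the density bundles $\E(w)$ by a positive density, and write $\nabla^0$ for the corresponding connection and $P$ for its Schouten tensor, which is symmetric. Then $\T=T\Mt\oplus\R X$, and the tractor connection is
\begin{equation}\label{eq:conn}
\nabla_vX=v,\qquad \nabla_vw=\nabla^0_vw-P(v,w)X .
\end{equation}

We assume that $\T$ has a parallel metric $\Phi=\ip{\cdot}{\cdot}$ of signature $(p+1,q+1)$, where $p+q=n$, and a non-zero parallel null section $I$. The setting of \cite{BH24} is $p=1$. Put
\[
I=N+\rho X,\qquad \sigma=\ip{I}{X},\qquad \lambda=\ip{X}{X}.
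\]
The vector field $N$ represents the weighted field $n^a$ of \cite{BH24}. Its oriented orbits do not depend on the scale. By \eqref{eq:conn},
\begin{equation}\label{eq:basic}
\nabla^0N=-\rho\,\mathrm{Id},\qquad d\sigma=\ip{I}{\cdot},\qquad d\lambda=2\ip{X}{\cdot}.
\end{equation}
Thus $0$ is a regular value of $\sigma$. Let $M=\{N\neq0\}$, and let $\Q$ be the space of orbits in $M$. The curved orbits in $M$ are $\mathcal O=\{\sigma\neq0\}$ and the parts $\Sigma^-,\Sigma^0,\Sigma^+$ of $\Sigma=M\cap\{\sigma=0\}$ where $\lambda$ is negative, zero and positive. Along $\Sigma^0$ the forms $d\sigma$ and $d\lambda$ are independent.

\subsection{The models}\label{ssec:models}

The homogeneous model is the sphere $\Sph$ of rays in $\R^{n+2}$, where $\R^{n+2}$ carries a volume form and constant $\Phi$ and $I$. (On $\R\mathrm P^{n+1}$ the tractor $I$ exists only up to sign.) The flow fixes $[\pm I]$, and its other orbits are the half circles $s\mapsto[X+sI]$. Hence $\Q=S^n$. Wherever $\T$ is flat, a parallel frame on the universal cover gives a \emph{developing map} $\delta=[X]$ to $\Sph$, which is a local isomorphism of all the data.

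Now let $p=1$, so that the stabiliser $G$ of $(\Phi,I)$ is the Poincar\'e group. Call $g\in G$ \emph{loxodromic} if it has a real eigenvalue $k>1$. Since $g$ acts on $I^\perp/I$ as a Lorentz transformation, $k^{\pm1}$ are then simple eigenvalues, with null eigenvectors $\xi_\pm\in I^\perp$, and all other eigenvalues have modulus one. Normalise $\ip{\xi_+}{\xi_-}=-1$ and let $x_\pm=-\ip{X}{\xi_\mp}$. The hemisphere $\A=\{x_+>0\}$ is a vector space with origin $[\xi_+]$, on which $g$ acts as a linear contraction.

\begin{defi}
The \emph{Hopf manifold} of $g$ is $\Mt_g=(\A\setminus\{0\})/\gen g$, with the projective structure and the parallel tractors inherited from $\Sph$.
\end{defi}

This is a closed manifold. The sign of $\xi_+$ is immaterial, since the map that changes the signs of $\xi_\pm$ and fixes their orthogonal complement lies in $G$ and commutes with $g$.

The orbits in $\A$ are the lines parallel to $I$. The two half lines $\{[\xi_+\pm sI]:s>0\}$ give two periodic orbits in $\Mt_g$, one attracting and one repelling. Their complement is an affine line bundle over the closed manifold $((\A/\R I)\setminus\{0\})/\gen g$. Each of the two regions $\pm\sigma>0$ of this base is an open half of Minkowski space, bounded by a null hyperplane, modulo $g$. When $g$ is a boost this is Misner space.

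\section{Closed curved orbit decompositions}\label{sec:3}

\subsection{The classification}

\begin{theo}\label{thm:main}
Let $\Mt$ be a closed connected projective manifold of dimension $n+1\geq3$, with a parallel tractor metric of signature $(2,n)$ and a non-zero parallel null tractor. Then $\Mt$ is projectively flat, and exactly one of the following holds.
\begin{enumerate}
\item $\Mt$ is isomorphic to the sphere $\Sph$.
\item $\Mt$ is isomorphic to a Hopf manifold $\Mt_g$. The loxodromic element $g$ is unique up to conjugacy in the Poincar\'e group.
\end{enumerate}
\end{theo}

With Section~\ref{ssec:models}, this gives an unconditional form of the fibration in \cite[Theorem 3.2]{BH24}.

\begin{coro}
The flow has exactly two compact orbits. Their complement is a line bundle over a closed $n$-manifold, whose halves $\pm\sigma\geq0$ are projective compactifications of order one of flat spacetimes.
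\end{coro}

The second theorem describes what remains true in other signatures.

\begin{theo}\label{thm:sign}
Let the tractor metric have signature $(p+1,q+1)$.
\begin{enumerate}
\item The following are equivalent: \textup{(a)} $\Q$ is a manifold; \textup{(b)} the points of $\Q$ are closed; \textup{(c)} $N$ has a zero; \textup{(d)} $\Mt$ is isomorphic to $\Sph$.
\item These conditions always hold if $\min(p,q)=0$.
\item For all $p,q\geq2$ there is a closed example that is nowhere flat.
\end{enumerate}
\end{theo}

\subsection{The flow}

Let $\phi_t$ be the flow of $N$, and let $\tau_t$ be parallel transport in $\T$ along it. Write $\Omega$ for the tractor curvature and $R(v,w,U,U')=\ip{\Omega(v,w)U}{U'}$. Define
\[
c_t(x)=\exp\Big(-\int_0^t\rho(\phi_{t'}x)\,dt'\Big),\qquad s_t(x)=\int_0^t\frac{dt'}{c_{t'}(x)} .
\]

\begin{lemm}\label{lem:flow}
The curvature is determined by the restriction of $R$ to $T\Mt$, and this tensor is annihilated by $N$ in every argument. Moreover
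\begin{gather}
\tau_t^{-1}X(\phi_tx)=c_t\,(X+s_tI),\label{eq:X}\\
\sigma\circ\phi_t=c_t\sigma,\qquad \lambda\circ\phi_t=c_t^2(\lambda+2s_t\sigma),\label{eq:sl}\\
d\phi_t(v)\equiv c_t\,\tau_tv \pmod{X,I},\qquad \phi_t^*R=c_t^2R .\label{eq:R}
\end{gather}
If $(\sigma,\lambda)(x)\neq(0,0)$, then $t\mapsto s_t(x)$ is a diffeomorphism of $\R$.
\end{lemm}

\begin{proof}
By \eqref{eq:conn}, $\Omega X=d^\nabla\nabla X=0$. Applying $d^\nabla$ again gives the first Bianchi identity for $R$, so $R$ has pair symmetry. As $\Omega I=0$, it follows that $N$ annihilates $R$. In particular $\Omega(N,\cdot)=0$. Hence $\T$ is flat over every surface swept out by the flow, and $\tau_t$ preserves $\nabla$.

Equation \eqref{eq:X} is the solution of $\nabla_NX=I-\rho X$, and it implies \eqref{eq:sl}. Differentiating it in the direction $v$ gives the first part of \eqref{eq:R}. Since $\tau_t$ preserves $\Omega$, we have $R(d\phi_tv,d\phi_tw,\tau_tU,\tau_tU')=R(v,w,U,U')$, which gives the second part. Finally, if $(\sigma,\lambda)(x)\neq(0,0)$, then \eqref{eq:sl} and compactness bound $c_t(x)$ from above.
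\end{proof}

On $\mathcal O$ the function $l=\lambda/\sigma^2$ satisfies $l\circ\phi_t=l+2s_t/\sigma$, so it takes every real value on each orbit. Letting $l\to-\infty$ and passing to a limit point, we find
\begin{equation}\label{eq:nonempty}
\{\sigma=0,\ \lambda\leq0\}\neq\emptyset .
\end{equation}

\subsection{Derivation of Theorem \ref{thm:sign}}

\begin{prop}\label{prop:sphere}
If $N$ has a zero, then $\Mt$ is isomorphic to $\Sph$.
\end{prop}

\begin{proof}
Let $N(y)=0$. Changing the sign of $I$ if necessary, we have $\rho_0=\rho(y)>0$. By \eqref{eq:basic}, $y$ is a sink. Its basin $B$ is simply connected. At a point of $B$ we have $|d\phi_t|=e^{-\rho_0t+o(t)}$ and $c_t=e^{-\rho_0t+o(t)}$ as $t\to\infty$. Hence $R=c_t^{-2}\phi_t^*R$ vanishes on $B$, and there is a developing map $\delta:B\to\Sph$ with $\delta(y)=[I]$.

By \eqref{eq:X}, $\delta$ maps each non-constant orbit injectively onto an arc of a half circle ending at $[I]$. If two points have the same image, their forward orbits have the same image. These orbits then meet near $y$, where $\delta$ is injective. So $\delta$ is injective. Every half circle meets $\delta(B)$, so by the last part of Lemma~\ref{lem:flow} the image contains both hemispheres $\pm\sigma>0$.

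Thus $B_\pm=B\cap\{\pm\sigma>0\}$, with the connection of the scale $|\sigma|$, is the affine space $\R^{n+1}$. Being open and geodesically complete, it is a component of $\mathcal O$. Its closure is a compact manifold bounded by components of $\{\sigma=0\}$. As $\R^{n+1}$ has one end, this boundary is the single component through $y$. Hence $\overline{B_+}\cup\overline{B_-}$ is open and closed, and equals $\Mt$. So $\Mt$ is flat, and it is simply connected by van Kampen's theorem. Its developing map is a covering of $\Sph$, hence an isomorphism.
\end{proof}

This is (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear. An orbit in $\mathcal O$ is not compact, since $l$ is unbounded on it. If $N$ has no zero, then $M$ is compact and such an orbit is not closed. This proves (b)$\Rightarrow$(c).

For the second assertion, assume $p=0$, replacing $\Phi$ by $-\Phi$ if necessary. At a point of \eqref{eq:nonempty}, $X$ is causal and orthogonal to the null vector $I$ in a Lorentzian space. So $X$ is proportional to $I$ there, and $N=0$.

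The example for the third assertion is a cone over a plane wave, divided by a contraction. It is in the spirit of the conformal examples of \cite{Fra,Meh}. Let $x,y\in\R^2$ and $z=(\sigma,s,z_1,\dots,z_{n-4})$, and put $\vartheta=\arg x$. On $\hat M=\{x\neq0,\ (z,y)\neq0\}$ consider
\[
\Phi=2\,dx\cdot dy+2\,d\sigma\,ds+\sum_j\epsilon_j\,dz_j^2+\sigma^2d\vartheta^2,\qquad I=\partial_s .
\]
The signs $\epsilon_j=\pm1$ realise every signature with $p,q\geq2$.

The fields $\partial_s,\partial_{y_i},\partial_{z_j}$ are Killing with closed dual forms, hence parallel. The curvature is therefore built from $d\sigma,dx_1,dx_2$. These span a totally null space, so $\Phi$ is Ricci-flat. It is nowhere flat because $R(\partial_\sigma,\cdot,\partial_\sigma,\cdot)=\pm d\vartheta^2$. The Euler field $X$ satisfies $\mathcal L_X\Phi=2\Phi$ and has closed dual form, so $\nabla X=\mathrm{Id}$.

Along a hypersurface transverse to $X$, the Levi-Civita connection thus has the form \eqref{eq:conn}. Here $\nabla^0$ preserves $\iota_X\mathrm{vol}$, and Ricci-flatness reads $\mathrm{Ric}^0=nP$. So this is the tractor connection of a projective structure on $\hat M/\R_+$. The isometry $(x,z,y)\mapsto(2x,z,y/2)$ preserves $X$ and $I$. On $\hat M/\R_+\simeq\{|x|=1\}$ it acts by $(\vartheta,z,y)\mapsto(\vartheta,z/2,y/4)$. The quotient $S^1\times S^1\times S^{n-1}$ is the required example. \qed

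\section{The geometry of $\Sigma^-$}\label{sec:4}

In this section and the next, $p=1$ and $N$ has no zero. Then $\Sigma$ is compact, and $\Sigma^-\neq\emptyset$ by \eqref{eq:nonempty}, since $0$ is a regular value of $\lambda|_\Sigma$. Let $\So$ be a component of $\Sigma^-$. Its closure $S$ is a compact manifold with boundary $\partial S\subset\Sigma^0$, a priori possibly empty. The letter $C$ denotes various constants, and $|\cdot|$ is an auxiliary Euclidean norm on $\T$.

\subsection{Horizontal curves}

As $X$ and $I$ are independent, we can choose a section $L$ of $\T$ with $\ip LI=1$ and $\ip LX=0$. The bundle $E=\{I,L\}^\perp\simeq I^\perp/I$ is Lorentzian of rank $n$, and inherits a metric connection $\nabla^E$ from $I^\perp/I$. The one-form $\alpha=\ip L\cdot$ satisfies $\alpha(N)=1$. We call $\cD=T\Sigma\cap\ker\alpha$ the \emph{horizontal} distribution. Along $\Sigma$ we have $E=\R X\oplus\cD$.

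On $\So$ put
\[
m=\sqrt{-\lambda},\qquad u=X/m,\qquad \bar v=\nabla^E_vu,\qquad \gamma(v,w)=\ip{\bar v}{\bar w}.
\]
The form $\gamma$ is the Carrollian metric of \cite{BH24}. It is non-negative with kernel $\R N$. Let $\theta_s$ be the flow of $mN$. By Lemma~\ref{lem:flow} it is complete and, under parallel transport,
\begin{equation}\label{eq:u}
u(\theta_sx)=u(x)+sI .
\end{equation}
So $\theta_s$ preserves $\gamma$, which is thus a Riemannian metric on local orbit spaces. Its Levi-Civita connection is the projection of $\nabla^E$ to $u^\perp$; this projection is torsion-free because $\Omega u=0$. We give $E|_{\So}$ the norm $\|U\|^2=\ip UU+2\ip Uu^2$, which is preserved by transport along the flow.

\begin{lemm}\label{lem:est}
For $v\in\cD$ and $U\in E$ over $\So$,
\[
|v|\leq Cm|v|_\gamma,\qquad |d\log m(v)|\leq C|v|_\gamma,\qquad |U|\leq Cm^{-1}\|U\| .
\]
The Riemannian metric $\gamma+\alpha^2$ on $\So$ is complete.
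\end{lemm}

\begin{proof}
For horizontal $v$ we have $\bar v=m^{-1}v+m^{-3}\ip XvX$. Hence
\[
m^2\gamma(v,v)=\ip vv+m^{-2}\ip Xv^2 .
\]
On $\partial S$ the form $\Phi$ is positive definite on $\cD\cap X^\perp$. So $\ip vv+k\ip Xv^2$ is positive definite on $\cD$ near $\partial S$ for some large $k$. This gives the first inequality near $\partial S$, and elsewhere it holds by compactness. The displayed identity then gives $|\ip Xv|\leq Cm^2|v|_\gamma$, which is the second inequality. The third follows by writing $U$ as a combination of $u$ and some $\bar v$. Finally, $d\log m(N)=-\rho$ is bounded, so $\log m$ is a proper function with bounded gradient.
\end{proof}

We write $d$ for the distance of $\gamma+\alpha^2$. The lemma shows that any smooth bilinear form $b$ on $\cD\times E$ over $S$ satisfies
\begin{equation}\label{eq:bil}
|b(v,U)|\leq C|v|_\gamma\|U\| .
\end{equation}

For $x\in\So$ and $s\in\R$, transport $L(\theta_sx)$ back to $x$ along the orbit and subtract $L(x)$. The result lies in $I^\perp$. Let $a_s(x)\in E_x$ be its class. From \eqref{eq:u} and $\ip Lu=0$ we get
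\begin{equation}\label{eq:a}
\ip{a_s}{u}=-s .
\end{equation}
We now slide curves along the flow, as with an Ehresmann connection for a foliation \cite{BlH}, and keep track of $a_s$.

\begin{lemm}\label{lem:slide}
Let $\beta:[0,1]\to\So$ be piecewise smooth. For each $s_0\in\R$ there is a unique function $s(r)$ on $[0,1]$ with $s(0)=s_0$ such that $\theta_{s(r)}\beta(r)$ is horizontal. This curve has the same $\gamma$-length as $\beta$. The map $h_\beta:s_0\mapsto s(1)$ is an increasing diffeomorphism of $\R$. If $\Pi_\beta$ denotes parallel transport in $E$, then
\begin{equation}\label{eq:slide}
a_{h_\beta(s_0)}(\beta(1))-\Pi_\beta\,a_{s_0}(\beta(0))\quad\text{is bounded independently of } s_0 .
\end{equation}
\end{lemm}

\begin{proof}
Horizontality is a first order differential equation for $s$. Lengths agree because $\gamma$ is invariant and annihilates $N$. Trivialise $\T$ by parallel sections over the surface $(r,s)\mapsto\theta_s\beta(r)$. By \eqref{eq:bil}, applied to $\ip{\nabla_vL}{U}$, the derivative of $L$ along the horizontal curve has class in $E$ of norm at most $C|\dot\beta|_\gamma$. In the trivialisation the norms $\|\cdot\|$ depend only on $r$. So $a_{s(r)}(\beta(r))$ varies by an amount bounded independently of $s_0$. By \eqref{eq:a}, $s(r)$ cannot blow up, and \eqref{eq:slide} follows. Reversing $\beta$ gives the inverse of $h_\beta$.
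\end{proof}

In particular, for a minimising curve $\beta$ from $x$ to $x'$,
\begin{equation}\label{eq:equi}
d(\theta_sx,\theta_{h_\beta(s)}x')\leq d(x,x')\qquad\text{for all } s .
\end{equation}

\subsection{Trapped geodesics}

A \emph{horizontal geodesic} is a horizontal curve $\beta$ in $\Sigma$ along which the plane spanned by $X$ and $\dot\beta$ is $\nabla^E$-parallel. These are the autoparallels of the connection obtained by projecting $\nabla^E$ onto $\cD$. Parametrised by auxiliary length, they form a smooth flow on the compact sphere bundle of $\cD$.

In $\So$ they are the horizontal lifts of the geodesics of $\gamma$, and we parametrise them by $\gamma$-length $r$. Then $u''=u$ in $E$, and by Lemma~\ref{lem:est} they are defined for all $r\in\R$. We will use the following fact, obtained by convolution with $-\frac12e^{-|r|}$:
\begin{equation}\label{eq:ode}
|f''-f|\leq C\ \text{ on }\R\quad\Longrightarrow\quad |f-A_+e^r-A_-e^{-r}|\leq C\ \text{ for some constants } A_\pm .
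\end{equation}

\begin{lemm}\label{lem:escape}
As $r\to+\infty$, a horizontal geodesic in $\So$ either stays in a compact subset of $\So$, or \emph{escapes}: $e^rm$ has a positive limit, and the geodesic meets $\partial S$ transversally after finite auxiliary length.
\end{lemm}

\begin{proof}
Define $Y\in\Gamma(E^*|_S)$ by $Y(X)=1$ and $Y(\cD)=0$, so that $f=1/m=Y(u)$. For horizontal $v$ we have $(\nabla^E_vY)(X)=0$. Hence $f'=Y(u')$ and $f''=f+(\nabla^E_{\dot\beta}Y)(u')$. By \eqref{eq:bil} we may apply \eqref{eq:ode}, and $A_+\geq0$ since $f>0$.

If $A_+=0$, then $m$ is bounded below for $r\geq0$. Otherwise $e^rm\to1/A_+$, and the auxiliary length is finite because $|\dot\beta|\leq Cm$. In auxiliary length, the ray of $X$ moves with non-zero speed in a parallel Lorentzian plane. So $\lambda$ has a simple zero at the endpoint.
\end{proof}

The next lemma is where the closedness of $\Mt$ is used beyond the compactness of $S$. Let $\Hb$ be the closed ball of future causal rays in $\R^{1,n-1}$.

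\begin{lemm}\label{lem:top}
There is no continuous map $F:\Hb\to S$ with an isometric trivialisation $F^*E\simeq\Hb\times\R^{1,n-1}$ in which $X(F(z))$ spans the ray $z$ for every $z$.
\end{lemm}

\begin{proof}
Choose a positive definite subbundle $E_+\subset E$ of rank $n-1$ over $\Mt$, and let $X_+$ be the orthogonal projection of $X$ onto it. On $\Sigma^+\cup\Sigma^0$ the tractor $X$ lies in $E$ and is not timelike, so $X_+\neq0$ there. By compactness, $X_+\neq0$ also on $\{l\geq l_0\}\subset\mathcal O$ for some $l_0$.

We deform $S$ into the set $\{X_+\neq0\}$, keeping $\partial S$ fixed. Take a vector field $\eta$ with $d\sigma(\eta)=1$ near $\Sigma$ and $d\lambda(\eta)=0$ near $\Sigma^0$. Move each $x\in S$ along $\eta$ for time $\epsilon\,m(x)$, with $\epsilon>0$ small. At the new point $\sigma=\epsilon\,m(x)$ and $|\lambda|\leq Cm(x)^2$. So $l$ is bounded below on the image of $\So$. Next apply the flow of $\sigma N$. It fixes $\Sigma$ pointwise and increases $l$ at the constant rate $2$, so after a finite time the image of $\So$ lies in $\{l\geq l_0\}$.

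Transporting $X_+$ back along this homotopy, we get a nowhere vanishing section of $E_+|_S$ that equals $X_+$ on $\partial S$.

Suppose $F$ exists. It maps $\partial\Hb$ into $\partial S$, so $X_+|_{\partial\Hb}$ extends to a nowhere vanishing section of $F^*E_+$. The space of spacelike hyperplanes of $\R^{1,n-1}$ is contractible, so we can deform $F^*E_+$ to a constant hyperplane. On $\partial\Hb$ the projection of the null vector $X$ stays non-zero throughout. For a constant hyperplane the normalised projection is a homeomorphism $\partial\Hb\to S^{n-2}$, and this does not extend to the ball.
\end{proof}

\begin{prop}\label{prop:trap}
Some horizontal geodesic is \emph{trapped}: it stays in a compact subset of $\So$ for all $r\in\R$.
\end{prop}

\begin{proof}
Suppose that all horizontal geodesics from a point $x\in\So$ escape. By transversality the exit time is continuous in the direction, so they define a continuous map from a closed ball in $\cD_x$ to $S$. Trivialise $E$ by radial transport. Along the geodesic with unit tangent $v$ we have $u=\cosh r\,u(x)+\sinh r\,\bar v$. So the ray of $X$ gives a continuous bijection from the ball to $\Hb$. This contradicts Lemma~\ref{lem:top}.

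By Lemma~\ref{lem:escape}, some geodesic therefore stays in a compact subset of $\So$ for $r\geq0$. Any geodesic in its $\omega$-limit set under the geodesic flow is trapped.
\end{proof}

\subsection{Properness of the flow}

\begin{prop}\label{prop:proper}
The action $\theta$ of $\R$ on $\So$ is proper.
\end{prop}

\begin{proof}
Suppose that it is not.

\emph{Step 1: all orbits are relatively compact in $\So$.} This is the known dichotomy for complete Riemannian flows, see \cite{NR}; we include the short argument. There are $x_k\to x$ and $s_k\to+\infty$ with $\theta_{s_k}x_k\to y$, where $x,y\in\So$. The maps $h_\beta$ of minimising curves from $x_k$ to $x$ are increasing and tend pointwise to the identity. So \eqref{eq:equi} shows that $y$ lies in the $\omega$-limit set $\omega(x)$, taken in $\So$.

Let $z\in\omega(x)$. By \eqref{eq:equi}, the forward orbit of $z$ follows that of $x$ as closely as we like, so $y\in\omega(z)$. Thus each point of the compact set $K=\omega(x)\cap\{d(y,\cdot)\leq1\}$ enters $\{d(y,\cdot)<1\}$ at some time $s\geq1$, and is then back in $K$. By compactness these times can be chosen bounded. So the forward orbit of $y$ is relatively compact, and $K_0=\omega(y)$ is compact and invariant. By \eqref{eq:equi}, every orbit stays at bounded distance from $K_0$.

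\emph{Step 2: $E$ has a parallel field of null rays.} Consider the compact bundle over $K_0$ of orthonormal frames of $E$ with first vector $u$. Parallel transport lifts $\theta$ to this bundle. The components of $a_s$ are the integrals along the lifted flow of the components of $\nabla_{mN}L$. By Birkhoff's ergodic theorem there is a point $x_0$ at which $a_s(x_0)/s$ has a limit $a_0$ as $s\to+\infty$. By \eqref{eq:a}, $\ip{a_0}u=-1$.

Let $\beta$ be any curve from $x_0$ to a point $x$. By \eqref{eq:slide} and \eqref{eq:a},
\begin{equation}\label{eq:lim}
\frac{a_{h_\beta(s)}(x)}{s}\to\Pi_\beta a_0,\qquad \frac{h_\beta(s)}{s}\to-\ip{\Pi_\beta a_0}{u}\geq0 .
\end{equation}
So the ray of $\Pi_\beta a_0$ is the limit of the rays of $a_s(x)$, and does not depend on $\beta$. These rays form a parallel field. Taking for $\beta$ the geodesics from $x_0$ gives $\ip{a_0}{\cosh r\,u+\sinh r\,\bar v}\leq0$ for all $r$ and all unit $v$. Hence $a_0$ is causal, and the second limit in \eqref{eq:lim} is positive. It follows that at every point $a_s/s$ converges to the vector $a$ of the parallel ray with $\ip au=-1$, and that \eqref{eq:lim} holds for every base point.

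If $a_0$ were timelike, the unit vector of the ray would be parallel. Its product with $u$ would be a non-zero bounded solution of $f''=f$ along a trapped geodesic, which is impossible. So $a=u+\bar V$ for a horizontal unit vector field $V$.

\emph{Step 3: the flow $\psi_r$ of $V$.} Put $V^\flat=\gamma(V,\cdot)$. Since $\nabla^E_va$ is a multiple of $a$, pairing with $u$ gives $\nabla^E_va=V^\flat(v)a$. Thus $V$ descends to local orbit spaces, where
\[
\nabla^\gamma_vV=V^\flat(v)V-v .
\]
It follows that $V^\flat$ is closed, that the orbits of $V$ are horizontal geodesics, and that
\begin{equation}\label{eq:contr}
\psi_r^*\gamma=(V^\flat)^2+e^{-2r}\big(\gamma-(V^\flat)^2\big).
\end{equation}
Also $\psi_r\theta_sx=\theta_{h(s)}\psi_rx$, where $h=h_{r,x}$ is the sliding map of the orbit segment from $x$ to $\psi_rx$. Along this segment $e^{-r}a$ is parallel. So \eqref{eq:lim} gives
\begin{equation}\label{eq:h}
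h_{r,x}(s)/s\to e^{-r}\qquad(s\to+\infty).
\end{equation}
Along a trapped geodesic, $k=V^\flat(\dot\beta)$ satisfies $k'=k^2-1$, so $k\to\pm1$. Any limit geodesic is therefore an orbit of $\pm V$. We fix a point $x$ whose $\psi$-orbit is relatively compact in $\So$.

\emph{Step 4: a volume comparison.} Let $\mu$ be the product of the transverse volume of $\gamma$ with $|ds|$. This measure is $\theta$-invariant. Let $W$ be the set of points joined to $x$ by a curve of $\gamma$-length less than $1$. It is open and $\theta$-invariant. It is relatively compact by Lemma~\ref{lem:slide} and Step 1.

By \eqref{eq:contr}, the Jacobian of $\psi_r$ at $z$ is $e^{-(n-2)r}j(z)$, where $j(z)=h_{r,z}'(0)$. Since $h_{r,z}(s)=\int_0^sj(\theta_{s'}z)\,ds'$, the invariance of $\mu$ gives
\[
\int_Wj\,d\mu=\int_W\frac{h_{r,z}(s)}{s}\,d\mu(z)\qquad\text{for all } s>0 .
\]
By \eqref{eq:h} and bounded convergence,
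\begin{equation}\label{eq:vol}
\mu(\psi_rW)=e^{-(n-1)r}\mu(W).
\end{equation}
On the other hand, by \eqref{eq:contr}, $\psi_rW$ contains the $\theta$-orbit of every point reached from $\psi_rx$ by following $\pm V$ for length less than $\frac12$, and then a curve in $\ker V^\flat$ of length less than $\frac12e^{-r}$. Take $r\to\infty$ along a sequence for which $\psi_rx$ converges, and use a flow box at the limit in which $V^\flat$ is a coordinate differential. This gives $\mu(\psi_rW)\geq C^{-1}e^{-(n-2)r}$, contradicting \eqref{eq:vol}.
\end{proof}

\section{The geometry of $\Sigma^-\to\cH^-$}\label{sec:5}

By Proposition~\ref{prop:proper}, $\So$ is a principal $\R$-bundle over a manifold $\cH^-$, on which $\gamma$ is a complete metric.

\subsection{An attracting periodic orbit}

\begin{lemm}
The manifold $\cH^-$ is hyperbolic and has a closed geodesic.
\end{lemm}

\begin{proof}
By \eqref{eq:sl} and \eqref{eq:R}, the tensor $m^{-2}R|_{T\So}$ descends to $\cH^-$. By Lemma~\ref{lem:est}, its norm at the orbit of $x$ is at most $Cm(\theta_sx)^2$ for every $s$. By properness this tends to $0$. So $E|_{\So}$ is flat, and $u$ develops $\cH^-$ isometrically into the unit hyperboloid.

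Suppose there is no closed geodesic. Then the fundamental group is a torsion-free discrete group without loxodromic elements. It is therefore trivial or elementary of parabolic type, and fixes a non-zero causal vector $a$, see \cite{Rat}. The function $|\ip au|$ on $\cH^-$ is then positive and satisfies $f''=f$ along geodesics. This contradicts Proposition~\ref{prop:trap}.
\end{proof}

\begin{prop}\label{prop:orbit}
There are $y\in\partial S$ and $T>0$ with $\phi_Ty=y$ and $c_T(y)<1$.
\end{prop}

\begin{proof}
The bundle $\So\to\cH^-$ is trivial, so a closed geodesic of length $\ell$ lifts to an $\ell$-periodic curve $\beta$. In $\T$ we have $u''=u+kI$ along $\beta$, with $k$ periodic. Consider a horizontal lift $\theta_{s(r)}\beta(r)$. Along it the unit tractor is $\tilde u=u+sI$, so $\tilde u''-\tilde u=(k+s''-s)I$. Since $\ip L{\tilde u}=\ip L{\tilde u'}=0$, we get
\[
k+s''-s=-\ip{L'}{\tilde u'} .
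\]
By \eqref{eq:bil}, estimate \eqref{eq:ode} applies to $s$, with a constant independent of the lift. For $s(0)$ large, $A_++A_->0$. Reversing $\beta$ if necessary, we fix a lift $\beta_0$, with function $s_0$, for which $A_+>0$.

The shifted curve $\beta_1(r)=\beta_0(r+\ell)$ is another horizontal lift. It lies above $\beta_0$ for large $r$, and hence for all $r$, as lifts do not cross. Every lift between $\beta_0$ and $\beta_1$ has $s(r)\to+\infty$. By properness and Lemma~\ref{lem:escape}, each of them escapes.

Extend such a lift to its endpoint on $\partial S$. It is then a compact smooth horizontal curve in $S$. We slide it using $\phi$, which is smooth up to $\partial S$. The horizontality equation for the sliding time has the zero solution, so all nearby solutions extend to the endpoint and have constant sign. They describe the neighbouring lifts. Passing from $\beta_0$ to $\beta_1$ in finitely many such steps, we obtain
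\[
\beta_0(r+\ell)=\phi_{T(r)}\beta_0(r),\qquad T(r)\to T\in(0,\infty)\quad(r\to+\infty).
\]
Hence the endpoint $y$ of $\beta_0$ satisfies $\phi_Ty=y$. By \eqref{eq:sl} and Lemma~\ref{lem:escape},
\[
c_T(y)=\lim_{r\to\infty}\frac{m(\beta_0(r+\ell))}{m(\beta_0(r))}=e^{-\ell}.\qedhere
\]
\end{proof}

From now on $T$ is the least period of $y$, and $c=c_T(y)<1$. Identify $\T_y$ with $\R^{n+2}$, and put $g=\tau_T\in G$. By \eqref{eq:X}, $gX=c^{-1}X-s_TI$. So $g$ is loxodromic, and $X(y)=\xi_++s_*I$ with $s_*=s_T/(c^{-1}-1)>0$. We use the notation of Section~\ref{ssec:models} for this element $g$.

\begin{prop}\label{prop:basin}
The orbit of $y$ is attracting. Its basin $B$ is flat, and the developing map identifies $B$ with $\cB/\gen g$, where $\cB\subset\A$ is open and contains $\A\setminus\{\sigma=\lambda=0\}$. The orbit of $y$ corresponds to the half line $\{[\xi_++sI]:s>0\}$.
\end{prop}

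\begin{proof}
By \eqref{eq:R}, the linearised return map is $cg$ acting on $\T_y/\mathrm{span}(\xi_+,I)$. Its eigenvalues have modulus $c$ or $c^2$, so the orbit is attracting. Let $D$ be a small transversal disc at $y$ that the return map sends into itself. Then $B$ is an increasing union of tubular neighbourhoods of the orbit, and $\pi_1B=\mathbb Z$.

Let $t_k$ be the successive times at which a point of $B$ meets $D$. Modulo $N$, the map $d\phi_{t_k}$ has norm at most $c^{k+o(k)}$, while $c_{t_k}=c^{k+o(k)}$. As $N$ annihilates $R$, the identity $R=c_{t_k}^{-2}\phi_{t_k}^*R$ gives $R=0$ on $B$.

Let $\delta$ be the developing map on the universal cover of $B$, and let $\hat g$ be the generating deck transformation with $\delta\hat g=g\delta$. Lift $D$ to this cover. Every orbit of the cover meets $\hat g^{-k}D$ for all large $k$. So $\delta$ takes values in $\A$.

By \eqref{eq:X}, $\delta$ is injective on each orbit, and its projection $\bar\delta$ to $\A/\R I$ is constant on orbits. For $D$ small, $\bar\delta$ embeds each $\hat g^{-k}D$. Hence $\bar\delta$ separates orbits, and $\delta$ is injective. The sets $g^{-k}\bar\delta(D)$ exhaust $\A/\R I$, so every line parallel to $I$ meets the image $\cB$. By the last part of Lemma~\ref{lem:flow}, the lines outside $\{\sigma=\lambda=0\}$ lie entirely in $\cB$. Finally, the lifted orbit of $y$ is the union of the translates under $\gen g$ of the arc from $[\xi_++s_*I]$ to $[\xi_++c^{-1}s_*I]$.
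\end{proof}

\subsection{Derivation of Theorem \ref{thm:main}}

By Proposition~\ref{prop:sphere} we may assume that $N$ has no zero. Consider the model cylinder
\[
\cC=\{\sigma=0,\ \lambda\leq0,\ x_++x_->0\}\simeq\Hb\times\R .
\]
On $\cC$ we have $x_+x_->0$, except on the two lines $\{[\xi_\pm+sI]:s\in\R\}$. Note also that $\A\cap\{\sigma=0,\ \lambda\leq0\}\subset\cC$.

\emph{Step 1: the development of $S$.} By Proposition~\ref{prop:basin}, $B\cap\Sigma^-=\mathring\cC/\gen g$. This set is connected and meets $\So$. Its orbit space is a complete open subset of $\cH^-$. Hence $B\cap\Sigma^-=\So$.

So $\T$ is flat over $S$, with holonomy group $\gen g$. The developing map from the universal cover of $S$ to $\cC$ is a local diffeomorphism of manifolds with boundary, and is bijective on the interiors. It is therefore injective. Thus $S=\cU/\gen g$ for an open set $\cU\subset\cC$ on which $\gen g$ acts freely and cocompactly. The set $\cB\cap\cC$ is a union of entire orbits of $\cU$.

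We claim that
\begin{equation}\label{eq:U}
\cC\cap\{x_+x_->0\}\subset\cU .
\end{equation}
Let $z$ belong to the left-hand side, and take interior points $z_k\to z$. By cocompactness there are integers $j_k$ such that, along a subsequence, $g^{j_k}z_k$ converges in $\cU$. If $j_k\to\pm\infty$ along a further subsequence, the limit is $[\xi_\pm]$. This point is fixed by $g$, so it is not in $\cU$. Hence $(j_k)$ is bounded, and $z\in\cU$.

\emph{Step 2: the second periodic orbit.} Apply Propositions~\ref{prop:orbit} and~\ref{prop:basin} to $-I$ and the same $S$. We get a periodic orbit whose basin $B'=\cB'/\gen{g'}$ also contains $\So$. Normalise both developing maps by the same frame at a point of $\So$. Then $\gen{g'}=\gen g$. So either $g'=g$ and the new orbit is the half line $\{[\xi_+-sI]:s>0\}$, or $g'=g^{-1}$ and it is $\{[\xi_--sI]:s>0\}$.

Suppose the latter. Choose a complement $\R^{1,n-1}$ of $\R I$ in $I^\perp$ that contains $\xi_\pm$, and consider
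\[
\Hb\to\cC,\qquad [v]\mapsto\big[v+\big(x_+(v)-x_-(v)\big)I\big].
\]
This map sends $[\xi_\pm]$ to $[\xi_\pm\pm I]\in\cU$. It sends all other points into $\cU$ by \eqref{eq:U}. Its projection to $S$ contradicts Lemma~\ref{lem:top}. Hence $g'=g$, and $\cB'\subset\A$.

\emph{Step 3: gluing the basins.} Every line of $\A\cap\{\sigma=\lambda=0\}$ parallel to $I$ meets $\cB$ and $\cB'$. If it avoids the origin, it is a single orbit of $\cU$ by \eqref{eq:U}, so it lies in both. The origin is fixed by $g$ and lies in neither. Thus $\cB\cup\cB'=\A\setminus\{0\}$, and $\cB\cap\cB'$ is the complement of a line in $\A$. This complement is connected, as $n+1\geq3$.

The maps $\cB\to\Mt$ and $\cB'\to\Mt$ are projective local diffeomorphisms that agree near one point. Such maps are determined by a $2$-jet, so they agree on $\cB\cap\cB'$. Together they define a local isomorphism $\Mt_g\to\Mt$, which is a covering by compactness. It is injective on the dense open set $\cB/\gen g$, so it is an isomorphism.

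Finally, $g$ is the holonomy of the unique attracting periodic orbit of $\Mt_g$. Its conjugacy class is therefore determined by $\Mt$. \qed

\section{Asymptotic symmetries along the whole boundary}\label{sec:6}

By Theorem~\ref{thm:sign}, the only compactification that arises under the standing assumptions of \cite{BH24} is the flat one. We now treat asymptotic symmetries without an ambient manifold. Over timelike and spatial infinity the result is that of \cite{BH24,BCH}. The point here is that a single construction covers the whole boundary.

Let $\Q$ now be any $n$-manifold with boundary $\cH$ whose interior carries a projectively compact Ricci-flat metric, of any signature. We no longer trivialise densities, and $D$ is the Thomas operator. By \cite[Section 3.5]{CG} there are a defining density $\bar\sigma$ of weight one, with $\bar I=D\bar\sigma$ parallel, and a parallel bilinear form $\bar H$ on $\T^*=J^1\E(1)$ with kernel $\R\bar I$. Let $\bar\Phi$ be the inverse of $\bar H$ on the annihilator $\bar I^\circ$.

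Along $\cH$, the form $d\bar\sigma$ identifies $\E(w)$ with $\E_\cH(w)$, and $\bar I^\circ$ with $\T_\cH$. The sign of $\bar\lambda=\bar\Phi(X,X)$ divides $\cH$ into $\cH^-$, $\cH^0$ and $\cH^+$, and we have $D\bar\lambda=2\bar\Phi(X,\cdot)$.

\begin{defi}
The \emph{extended boundary} $\cI\to\cH$ is the bundle of $1$-jets, at points of $\cH$, of densities $\Lambda\in\Gamma(\E_\Q(2))$ with $\Lambda|_\cH=\bar\lambda$. It is an affine bundle modelled on $\E_\cH(1)$, through $\Lambda\mapsto\Lambda+2f\bar\sigma$.
\end{defi}

Over $\cH^\pm$, the map $\Lambda\mapsto\sqrt{|\Lambda|}$ identifies $\cI$ with the bundles $\cI^\pm$ of \cite{BH24}. Let $\mathrm{Aut}(\cH)$ be the group of diffeomorphisms of $\cH$ preserving $\bar H$. Let $\mathrm{Aut}(\cI)$ be the group of affine bundle automorphisms of $\cI$ whose linear part is the action of an element of $\mathrm{Aut}(\cH)$.

Given $\Lambda$, the tractor $\frac12\bar HD\Lambda-X$ vanishes on $\cH$. Define
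\[
U_\Lambda=\bar\sigma^{-1}\big(\tfrac12\bar HD\Lambda-X\big)\big|_\cH .
\]
Over $\cH^\pm$ its projecting part is, up to the factor $-\bar\lambda$, the transverse vector field of Ashtekar--Romano \cite{AR} in the scale $|\Lambda|^{1/2}$.

\begin{lemm}\label{lem:U}
We have $\bar I(U_\Lambda)=-1$, $\ U_{\Lambda+2f\bar\sigma}=U_\Lambda+\bar HDf$ and $D\Lambda(U_\Lambda)=0$.
\end{lemm}

\begin{proof}
The first two identities follow from $\bar H\bar I=0$. With $D\Lambda(\bar HDf)=2f$, they show that $D\Lambda(U_\Lambda)$ does not depend on $\Lambda$.

To compute it, take a tractor field $U$ of weight zero with $\bar I(U)=-1$. Put $\tilde X=X+\bar\sigma U\in\bar I^\circ$ and $\Lambda=\bar\Phi(\tilde X,\tilde X)$. As $X^AD_AU=0$, we have $\tilde X^AD_A\tilde X=\tilde X+O(\bar\sigma^2)$. Hence
\[
D\Lambda(\tilde X)=2\Lambda+O(\bar\sigma^2).
\]
Since $D\Lambda(X)=2\Lambda$, this gives $D\Lambda(U)=0$ on $\cH$. Now write $\frac12\bar HD\Lambda=\tilde X+\bar\sigma U'$, with $U'\in\bar I^\circ$. Pairing with $\tilde X$ gives $\bar\Phi(U',X)=0$ on $\cH$, that is, $D\Lambda(U')=0$. Finally, $U_\Lambda=U+U'$.
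\end{proof}

A diffeomorphism $\Psi$, defined near $\cH$ and preserving $\bar H$ and $\bar I$ along $\cH$, acts on $\cI$. By Lemma~\ref{lem:U}, its \emph{defect}
\[
\Delta(\Psi)=\Psi^*U_\Lambda-U_{\Psi^*\Lambda}
\]
is a section of $\T_\cH$ that is independent of $\Lambda$ and orthogonal to $X$.

\begin{defi}
Let $\mathrm{Sym}(\Q)$ be the group of germs along $\cH$ of such diffeomorphisms with $\Delta(\Psi)=0$. Let $\mathrm{Sym}_0(\Q)$ be the subgroup acting trivially on $\T|_\cH$. The group of \emph{asymptotic symmetries} is $\mathrm{Asym}(\Q)=\mathrm{Sym}(\Q)/\mathrm{Sym}_0(\Q)$.
\end{defi}

\begin{theo}\label{thm:sym}
The action on $\cI$ gives an isomorphism
\[
\mathrm{Asym}(\Q)\simeq\mathrm{Aut}(\cI)\simeq\Gamma(\E_\cH(1))\rtimes\mathrm{Aut}(\cH).
\]
\end{theo}

\begin{proof}
The second isomorphism comes from choosing a section of $\cI$.

A diffeomorphism that fixes $\cH$ pointwise and preserves $\bar I$ there acts trivially on $\T^*/\bar I=\T^*_\cH$. So it acts on $\T^*|_\cH$ by $\mu\mapsto\mu+\mu(t)\bar I$ for some $t\in\Gamma(\T_\cH)$, and it preserves $\bar H$.

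Every $t$ occurs. Indeed, take a collar $\cH\times[0,1)_r$, a vector field $\xi$ and a function $\omega$ on $\cH$. In a product trivialisation, the time-one map of $r\xi+r^2\omega\partial_r$ acts on densities of weight one by
\[
\nu\mapsto\nu+r\Big(\xi\cdot\nu-\frac{\operatorname{div}\xi+2\omega}{n+1}\,\nu\Big)+O(r^2).
\]
The bracket is an arbitrary first order operator on $\nu|_\cH$.

Let $\Psi_t$ be a diffeomorphism realising $t$. It translates $\cI$ by $f_t=\bar\Phi(t,X)$ and sends $U_\Lambda$ to $U_\Lambda+t$. Hence
\begin{equation}\label{eq:defect}
\Delta(\Psi\circ\Psi_t)=\Delta(\Psi)+t-\bar HDf_t .
\end{equation}
So $\Psi_t\in\mathrm{Sym}(\Q)$ exactly when $t=\bar HDf_t$. In particular, a symmetry acting trivially on $\cI$ has $t=0$, and lies in $\mathrm{Sym}_0(\Q)$. Conversely, for any $f$ the choice $t=\bar HDf$ gives $f_t=f$, so all translations are realised.

It remains to lift an element $\psi\in\mathrm{Aut}(\cH)$. Extend it as $\Psi(z,r)=(\psi(z),k(z)r)$. Rescaling $r$ by $k$ multiplies the weighted form $d\bar\sigma|_\cH$ by $k^{n/(n+1)}$. So one choice of $k>0$ makes $\Psi$ preserve $\bar I$ along $\cH$, and then $\Psi$ also preserves $\bar H$. For $t=-\Delta(\Psi)$ we have $f_t=0$. By \eqref{eq:defect}, $\Psi\circ\Psi_t\in\mathrm{Sym}(\Q)$.
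\end{proof}

\begin{rema}
Our definition differs from that of \cite[Section 7]{BH24} in two ways: we require $\Delta=0$, as in \cite{AR,BCH}, and we measure triviality on $\T$ rather than on $T\Q$. The maps $\Psi_t$ explain both changes. Those with $t\perp X$ act trivially on $\cI$. Those with $\xi=0$ have identity differential along $\cH$, yet in general move $\cI$.
\end{rema}

\begin{rema}
On $\cH^0$ the form $\bar\Phi$ is a conformal metric, and $\E_\cH(1)$ restricts to the bundle of conformal densities of weight one. Restriction to $\cH^0$ therefore maps $\Gamma(\E_\cH(1))$ onto the BMS supertranslations. The Spi supertranslations that extend across null infinity are exactly the functions $f/\sqrt{|\bar\lambda|}$ with $f$ smooth on all of $\cH$.
\end{rema}

\begin{thebibliography}{FHPS22}
\bibitem[AR92]{AR} A.~Ashtekar and J.~D.~Romano, Spatial infinity as a boundary of spacetime, \emph{Class. Quantum Grav.} 9 (1992).
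\bibitem[BEG94]{BEG} T.~N.~Bailey, M.~G.~Eastwood and A.~R.~Gover, Thomas's structure bundle for conformal, projective and related structures, \emph{Rocky Mountain J. Math.} 24 (1994).
\bibitem[BGM26]{BGM} X.~Bekaert, M.~Grigoriev and M.~Markov, Two-scale system: compactified ambient metrics and Scri/Spi/Ti, arXiv:2611.19377.
\bibitem[BlH84]{BlH} R.~A.~Blumenthal and J.~J.~Hebda, Ehresmann connections for foliations, \emph{Indiana Univ. Math. J.} 33 (1984).
\bibitem[BCH24]{BCH} J.~Borthwick, M.~Chantreau and Y.~Herfray, Ti and Spi, Carrollian extended boundaries at timelike and spatial infinity, arXiv:2412.15996.
\bibitem[BH23]{BH24} J.~Borthwick and Y.~Herfray, Asymptotic symmetries of projectively compact order one Einstein manifolds, arXiv:2309.09962.
\bibitem[BH24]{BH25} J.~Borthwick and Y.~Herfray, Projective and Carrollian geometry at time/space-like infinity on projectively compact Ricci flat Einstein manifolds, arXiv:2406.01800.
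\bibitem[BH26]{BH26} J.~Borthwick and Y.~Herfray, The Klein-Gordon equation in projective geometry, arXiv:2611.18551.
\bibitem[\v{C}G16]{CG} A.~\v{C}ap and A.~R.~Gover, Projective compactifications and Einstein metrics, \emph{J. Reine Angew. Math.} 717 (2016); arXiv:1304.1869.
\bibitem[\v{C}GH14]{CGH} A.~\v{C}ap, A.~R.~Gover and M.~Hammerl, Holonomy reductions of Cartan geometries and curved orbit decompositions, \emph{Duke Math. J.} 163 (2014).
\bibitem[\v{C}M12]{CM} A.~\v{C}ap and K.~Melnick, Essential Killing fields of parabolic geometries: projective and conformal structures, arXiv:1211.5477.
\bibitem[FHPS22]{FHPS} J.~Figueroa-O'Farrill, E.~Have, S.~Prohazka and J.~Salzer, Carrollian and celestial spaces at infinity, \emph{JHEP} (2022).
\bibitem[Fra15]{Fra} C.~Frances, About pseudo-Riemannian Lichnerowicz conjecture, \emph{Transform. Groups} 20 (2015).
\bibitem[Fri80]{Fri} D.~Fried, Closed similarity manifolds, \emph{Comment. Math. Helv.} 55 (1980).
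\bibitem[MM09]{MM} V.~S.~Matveev and P.~Mounoud, Gallot--Tanno theorem for closed incomplete pseudo-Riemannian manifolds and applications, arXiv:0909.5344.
\bibitem[Meh25]{Meh} L.~Mehidi, Conformal quotients of plane waves, and Lichnerowicz conjecture in a locally homogeneous setting, arXiv:2503.08614.
\bibitem[NO86]{NO} T.~Nagano and T.~Ochiai, On compact Riemannian manifolds admitting essential projective transformations, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 33 (1986).
\bibitem[NR12]{NR} H.~Nozawa and J.~I.~Royo Prieto, Tenseness of Riemannian flows, arXiv:1206.4965.
\bibitem[Rat06]{Rat} J.~G.~Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Springer, 2006.
\end{thebibliography}

\end{document}
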